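\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{nolistsep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\Cl}{\mathbb C}
\newcommand{\Nl}{\mathbb N}
\newcommand{\Zl}{\mathbb Z}
\newcommand{\Tl}{\mathbb T}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\one}{\mathbf 1}
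\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{\bfseries The classification of unitary R-matrices\\ of prime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unitary solutions of the Yang--Baxter equation are studied up to equivalence of their braid group representations. The indecomposable solutions are determined in every odd prime dimension $p$. Each of them is equivalent to a diagonal solution or to a multiple of one of the following: the identity, two Gaussian solutions, $(p-1)/2$ affine permutation solutions and, if $p\equiv3\bmod4$, a product of two commuting Gaussians. Nothing is assumed about the spectrum, the order or the shape of the matrix. As a consequence, all unitary R-matrices of dimension three are classified.
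\end{abstract}

\section{Introduction}

Let $V$ be a Hilbert space of finite dimension $d$. A \emph{unitary R-matrix of dimension $d$} is a unitary $R\in\End(V\ot V)$ that solves the Yang--Baxter equation
\begin{equation}
 (R\ot1)(1\ot R)(R\ot1)=(1\ot R)(R\ot1)(1\ot R).
\end{equation}
All R-matrices in this article are unitary. Letting the generator $b_i$ of the braid group $B_n$ act as the copy $R_i$ of $R$ on the tensor factors $i,i+1$ gives a representation $\rho_R^{(n)}$ on $V^{\ot n}$. Such representations are used in knot theory, in integrable quantum field theory and, as circuits built from a single gate, in quantum computing \cite{RW12}. One calls $R$ and $S$ \emph{equivalent}, $R\sim S$, if $\rho_R^{(n)}\cong\rho_S^{(n)}$ for all $n$, and asks for a list of the equivalence classes.

There are two natural ways to cut this problem down. The first is to fix the spectrum. Involutive R-matrices were classified in \cite{LPW19}. Lechner \cite{Lec26} classified those with two eigenvalues up to one family, which Galindo and Rowell have since shown to be non-empty \cite{GR26}. The second is to fix the dimension. Here the answer is known for $d=2$ \cite{CL21}, \cite[Prop.~1.2]{Lec26}, and it rests on a direct solution of the polynomial equations \cite{Hie92,Dye03}. For $d=3$ there are $729$ cubic equations in $81$ unknowns, and the classification is singled out as open in \cite{Lec26}. The classification theorems we know of in a fixed dimension $d>2$ prescribe the shape of the matrix. Examples are the charge-conserving solutions in dimension three \cite{HMR24} and the indecomposable set-theoretic solutions of prime size \cite{EGS01}.

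In this article we solve the problem for $d=3$, and we determine the indecomposable R-matrices in every odd prime dimension.

\begin{definition}
A projection $e\in\End V$ \emph{splits} $R$ if
\begin{equation}\label{eq:split}
 R(e\ot1)=(1\ot e)R,\qquad R(1\ot e)=(e\ot1)R .
\end{equation}
We call $R$ \emph{indecomposable} if only $0$ and $1$ split it. We call $R$ \emph{diagonal} if $R(e_x\ot e_y)=q_{xy}\,e_y\ot e_x$ for an orthonormal basis $(e_x)$ and numbers $q_{xy}$ in the unit circle $\Tl$.
\end{definition}

If $e$ splits $R$, then $R$ restricts to R-matrices on $eV$ and on $e^\perp V$, and it exchanges $eV\ot e^\perp V$ with $e^\perp V\ot eV$.

Let $p$ be an odd prime and $\xi=e^{2\pi i/p}$. On $\Cl^p$, with basis $(e_x)_{x\in\Fp}$, put $\sX e_x=e_{x+1}$ and $\sZ e_x=\xi^xe_x$, so that $\sZ\sX=\xi\sX\sZ$. Consider
\begin{align}
 G_{p,a}&=\frac1{\sqrt p}\sum_{k\in\Fp}\xi^{ak^2}(\sX\ot\sZ^{2a})^k, &&a\in\Fp^\times,\label{eq:G}\\
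 T_{p,t}&:\ e_x\ot e_y\mapsto e_{(1-t)x+ty}\ot e_x, &&t\in\Fp\setminus\{0,1\},\label{eq:T}\\
 H_p&=\frac1p\sum_{j,k\in\Fp}\xi^{j^2+k^2}(\sX\ot\sZ^2)^j(\sZ^2\ot\sX)^k .\label{eq:H}
\end{align}
The $G_{p,a}$ are the Gaussian R-matrices of \cite{GJ89,GR14}, and the $T_{p,t}$ are the R-matrices of the affine quandles. We will see that $H_p$ generates the product of two commuting Gaussian braid group representations, so it is an R-matrix as well.

\begin{theorem}\label{thm:prime}
Let $p$ be an odd prime and $R$ an indecomposable R-matrix of dimension $p$. Then $R$ is equivalent either to a diagonal R-matrix or to $qS$, where $q\in\Tl$ and $S$ is one of the following:
\begin{enumerate}[a)]
 \item the identity;
 \item $G_{p,a}$, with $a$ taken modulo squares;
 \item $T_{p,t}$, with $t$ taken up to $t\leftrightarrow t^{-1}$;
 \item $H_p$, in case $p\equiv3\bmod4$.
\end{enumerate}
These matrices $qS$ are indecomposable and pairwise inequivalent, and none of them is equivalent to a diagonal R-matrix.
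\end{theorem}

For an R-matrix $S$ on $W$ and $u,s\in\Tl$, let $S\boxplus_us$ be the R-matrix on $W\oplus\Cl\varepsilon$ that equals $S$ on $W\ot W$ and acts otherwise by
\[
 w\ot\varepsilon\mapsto\varepsilon\ot w,\qquad
 \varepsilon\ot w\mapsto u\,w\ot\varepsilon,\qquad
 \varepsilon\ot\varepsilon\mapsto s\,\varepsilon\ot\varepsilon .
\]
We write $G_2=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)\oplus\frac1{\sqrt2}\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ for the Gaussian solution of dimension two.

\begin{theorem}\label{thm:three}
Every R-matrix of dimension three is equivalent to a member of exactly one of the following families, where $q,u,s\in\Tl$ and $1_k$ is the identity on $\Cl^k\ot\Cl^k$:
\begin{gather*}
 \text{diagonal R-matrices},\qquad q1_2\boxplus_us,\qquad qG_2\boxplus_us,\\
 q1_3,\qquad qG_{3,1},\qquad qG_{3,-1},\qquad qT_{3,-1},\qquad qH_3 .
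\end{gather*}
The parameters $q,u,s$ are determined by the class. For diagonal R-matrices, the numbers $q_{xx}$ and $q_{xy}q_{yx}$, up to a permutation of the indices, form a complete invariant.
\end{theorem}

The content of both theorems is that the lists are complete. We claim no novelty for the matrices, which are of the twisted group algebra type studied in \cite{GJ89,GKRZ20}.

The proof does not solve any polynomial equations. In Section~\ref{sec:cat} we start from the subfactor that Conti and Lechner attach to $R$ \cite{CL21}, extract a braided fusion category from it, and deduce that the index of the subfactor is an integer dividing $d^2$. When a braided fusion category is given in advance, the connection between R-matrices and integrality is due to Rowell and Wang \cite{RW12} and Galindo \cite{Gal26}. Here the category has to be produced from the matrix.

In Section~\ref{sec:prime} we treat the indices $p$ and $p^2$. The main step, Lemma~\ref{lem:twists}, combines the categorical Burnside lemma of \cite{ENO11} with a congruence at a second prime. It is modelled on Kazarin's proof that a conjugacy class of prime power size generates a solvable group \cite{Kaz90}. It leads to a description of the braid group character by a bilinear form on a group of order $p$ or $p^2$. We then decide which forms occur in dimension $p$. This is where the condition $p\equiv3\bmod4$ appears, through a mechanism related to Nikshych's Hopf algebras of dimension $4p^2$ \cite{Nik08}.

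\section{R-matrices, subfactors, and braided categories}\label{sec:cat}

Let $\tau$ be the normalized trace and $\varphi(x)=1\ot x$ the shift on the weak closure of $M_d\ot M_d\ot\cdots$. Let $\CL$ be the von Neumann algebra generated by $R_1,R_2,\dots$, and let $\tau_R=\tau\circ\rho_R$ be the \emph{character} of $R$. We use the following facts from \cite{CL21}, see also \cite[Sect.~2]{Lec26}.
\begin{enumerate}[(i)]
 \item $R\sim S$ if and only if $\tau_R=\tau_S$ and $\dim R=\dim S$. Equivalent R-matrices have unitarily equivalent partial traces.
 \item If $R$ is not a scalar, $\varphi(\CL)\subset\CL$ is an inclusion of II$_1$ factors of finite index. The $\tau$-preserving left inverse $\phi$ of $\varphi|_\CL$ is the normalized partial trace, and $\phi(x)$ is also the weak limit of $(R_1\cdots R_n)^*x(R_1\cdots R_n)$.
 \item $\varphi^n(\CL)'\cap\CL=\CL\cap M_d^{\ot n}$, and every $x$ in this algebra satisfies
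 \begin{equation}\label{eq:natural}
  R_1\cdots R_n\,x=\varphi(x)\,R_1\cdots R_n,\qquad R_n\cdots R_1\,\varphi(x)=x\,R_n\cdots R_1 .
 \end{equation}
\end{enumerate}
We call $R$ \emph{irreducible} if $\varphi(\CL)'\cap\CL=\Cl$. By \eqref{eq:natural}, every projection in $\varphi(\CL)'\cap\CL$ splits $R$, so indecomposable R-matrices are irreducible. \emph{Throughout this section, $R$ is irreducible and not a scalar.} We write $\delta^2=[\CL:\varphi(\CL)]$ and call this number the \emph{index} of $R$.

For tensor categories we refer to \cite{EGNO15,LR97}. We often omit the symbol $\ot$ between objects. We write $d_Y$ for the dimension of $Y$, $[Y:Z]$ for the multiplicity of $Z$ in $Y$, and $\tr$ for the normalized standard trace. Given a braiding $c$, the monodromy is $m_{Y,Z}=c_{Z,Y}c_{Y,Z}$. If $Y,Z$ are simple, it acts on a simple summand $W\subset YZ$ by $\theta_W/\theta_Y\theta_Z$, where $\theta$ is the twist. We say that $Y$ \emph{centralizes} $Z$ if $m_{Y,Z}=1$, and that $Y$ is \emph{transparent} if it centralizes all objects. Invertible objects centralize $Y\bar Y$ for every simple $Y$.

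\begin{proposition}\label{prop:category}
Let $\CC$ be the rigid $C^*$-tensor category of $\CL$-bimodules generated by the simple bimodule $X$ given by $\varphi|_\CL$. Then $\CC=\bigoplus_{n\in\Zl}\CC_n$ is graded with $X\in\CC_1$ and $d_X=\delta$. Moreover, $\End(X^n)=\CL\cap M_d^{\ot n}$ with $\tr=\tau$, and $\CC$ has a unitary braiding with $c_{X,X}=R$.
\end{proposition}

\begin{proof}
The formula for $\End(X^n)$ is (iii), and the tensor product of these morphisms is that of matrices. Since $R$ is not a scalar, $\delta>1$. By irreducibility $\phi$ is the standard left inverse of $\varphi|_\CL$. Hence $\phi^n$ is standard, which gives $\tr=\tau$. The ratio of the left and right dimensions of a simple bimodule is multiplicative when one passes to simple summands of tensor products. For $X$ it is $\delta^{\pm2}\ne1$, so it defines the grading.

Put $N=\varphi^2(\CL)$, $P=\varphi(\CL)$ and $Q=R\varphi(\CL)R^*$. The limit formula in (ii) gives $\phi(R\varphi(x)R^*)=\varphi(\phi(x))$. So the conditional expectation $\varphi\circ\phi$ onto $P$ maps $Q$ into $N$, and $N\subset P,Q\subset\CL$ is a commuting square (compare \cite{GK09}). Equivalently, the multiplication map $L^2(P)\ot_NL^2(Q)\to L^2(\CL)$ is isometric. It is onto, because both sides have dimension $\delta^2$ over $P$. Up to a scalar, this map is the morphism $X\bar X\to\bar XX$ obtained by rotating $R$ or $R^*$ with the standard cups and caps. Rotation preserves the $2$-norm, so the rotations of $R$ and $R^*$ are unitary.

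Use $R$ and this rotation to move a copy of $X$ across any word in $X$ and $\bar X$. The resulting unitaries are compatible with cups and caps because the rotations are unitary, and with $\End(X^n)$ by \eqref{eq:natural}. These morphisms generate $\CC$. Indeed, the rotations of $R$ reorder the letters of a word, and Frobenius reciprocity then identifies every non-zero morphism space between words with some $\End(X^n)$. So we have a unitary half-braiding on $X$, and hence on all words. Cups and caps intertwine these half-braidings, and so do the elements of $\End(X^n)$, by the other equation in \eqref{eq:natural}. Thus all morphisms do, which means that we have a braiding.
\end{proof}

In particular $|\tau(R)|=1/\delta$. For a simple $Y\subset X^n$, the rank of a corresponding minimal projection in $M_d^{\ot n}$ is
\begin{equation}\label{eq:rank}
 d_Y\,(d/\delta)^n\in\Nl .
\end{equation}

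The category $\CC$ may have infinitely many simple objects, as it does for the tensor flip. To reduce it to a finite one we use two general results.

\smallskip\noindent
\emph{Amenability} \cite[Sect.~5]{LR97}. In a rigid $C^*$-tensor category with a unitary braiding, $d_Y$ is the norm of the fusion matrix of $Y$. Consequently, $[\Gamma^n:\one]^{1/n}\to d_\Gamma$ for $\Gamma=Y\bar Y$.

\smallskip\noindent
\emph{De-equivariantization} \cite{DR89,Mug00,Mug04}. A full rigid tensor subcategory $\CE$ of such a category $\CC$ on which the twist is trivial is equivalent to $\Rep K$ for a compact group $K$. There is a rigid $C^*$-tensor category $\CC_\CE$ with an action of $K$, and a faithful tensor functor $\iota:\CC\to\CC_\CE$, with the following properties.
\begin{itemize}
 \item Every object is a summand of some $\iota Y$, and $\Hom(\one,\iota Y)$ is the representation of $K$ given by the largest subobject of $Y$ in $\CE$.
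 \item If $Y$ is simple, all simple summands of $\iota Y$ have the same dimension.
 \item $\iota(c_{Y,Z})$ is natural in $Y$ with respect to all morphisms of $\CC_\CE$.
 \item If $\CE$ is transparent, then $\CC_\CE$ and $\iota$ are braided, and the transparent objects of $\CC_\CE$ are the summands of the $\iota Y$ with $Y$ transparent.
\end{itemize}
If $\CE$ is generated by a torsion-free group of invertible objects, then $\iota$ preserves simplicity and just identifies the simple objects in each orbit of that group.

\begin{lemma}\label{lem:invertible}
Consider a rigid $C^*$-tensor category with commutative fusion rules, graded by a group, whose neutral component is a fusion category. Then for every simple object $Y$, some power $Y^k$, $k\ge1$, contains an invertible object.
\end{lemma}

\begin{proof}
The components are invertible bimodule categories over the neutral one, and this gives a homomorphism to its Brauer--Picard group, which is finite \cite{ENO10}. (The argument there does not use finiteness of the grading group.) So the component of some $Y^j$ is the trivial bimodule category, and contains an invertible object $L$. As $Y^jL^{-1}$ lies in a fusion category, $(Y^jL^{-1})^n\supset\one$ for some $n\geq1$. Hence $L^n\subset Y^{jn}$.
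\end{proof}

Let $\cD$ be the de-equivariantization of $\CC$ by its transparent objects of degree $0$ and twist $1$. It is braided and $\Zl$-graded. Besides $\one$, it has at most one transparent simple object of degree $0$, an invertible $f$ with $\theta_f=-1$. Since $\theta_{fY}=-\theta_Y$, we have $fY\not\cong Y$ for simple $Y$. Therefore
\begin{equation}\label{eq:notransparent}
 \text{for simple $Y\in\cD$, the only transparent simple summand of $Y\bar Y$ is $\one$.}
\end{equation}
Write $\iota X=X_1\oplus\dots\oplus X_r$ with simple, not necessarily distinct $X_i$ of dimension $\delta_1=\delta/r$. Put $\Gamma=X_1\bar X_1\cdots X_r\bar X_r$. This object generates the neutral component $\cD_\ad$ of the universal grading of $\cD$.

\begin{proposition}\label{prop:finite}
$\cD_\ad$ is a fusion category. A simple object of $\cD$ that centralizes $\Gamma$ is invertible.
\end{proposition}

\begin{proof}
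\emph{Step 1: a gap.} For simple $Y\in\cD$ let
\[
 s(Y)=\tr(m_{\Gamma,Y})=\prod_i|\tr(m_{X_i,Y})|^2\in[0,1].
\]
If $s(Y)=1$, all $m_{X_i,Y}$ are scalars. Then $Y\bar Y$ is transparent, and $Y$ is invertible by \eqref{eq:notransparent}. We claim that there is $\kappa<1$ with $s(Y)\le\kappa$ for all non-invertible $Y$.

Suppose that $s(Y_n)\to1$ with $Y_n$ non-invertible. A simple $W\subset X_iY_n$ has $d_W\ge d_{Y_n}/\delta_1$, so every spectral projection of $m_{X_i,Y_n}$ has trace at least $\delta_1^{-2}$. Hence $\|m_{X_i,Y_n}-\tr(m_{X_i,Y_n})\|\to0$. The same holds for $\bar Y_n$ with the complex conjugate trace, so $\|m_{X_i,Y_n\bar Y_n}-1\|\to0$. On the other hand, some $m_{X_j,Y_n}$ is not a scalar. Then $X_jY_n$ is not simple, so $Y_n\bar Y_n$ and $\bar X_jX_j$ have a common simple summand $Z\ne\one$. Along a subsequence, $Z$ is constant. It follows that $Z$ centralizes all $X_i$, contradicting \eqref{eq:notransparent}.

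\emph{Step 2: finitely many orbits.} Let $\pi_n$ be the trace of the projection of $\Gamma^n$ onto its invertible summands. Decomposing $\Gamma^l$ into simple objects gives
\[
 \tr(m_{\Gamma^n,\Gamma^l})=\sum_Y\frac{[\Gamma^l:Y]\,d_Y}{d_\Gamma^l}\,s(Y)^n\in[\pi_l,\pi_l+\kappa^n].
\]
The left hand side is symmetric in $n$ and $l$, so $\pi_n\le\pi_l+\kappa^n$ for all $n,l$. By amenability, $\pi_n>\kappa^n$ for some $n$. Hence $\inf_l\pi_l>0$.

Let $J$ be the group of invertible objects of $\cD_\ad$. The transition probabilities $[\Gamma Y:Z]\,d_Z/d_\Gamma d_Y$ define an irreducible Markov chain on the $J$-orbits of simple objects of $\cD_\ad$. It is reversible for the weights $d_Y^2/|\mathrm{Stab}_J(Y)|\ge1$, and its return probabilities to the orbit of $\one$ are the $\pi_l$. So it is positive recurrent, the weights are summable, and there are only finitely many orbits.

\emph{Step 3: $J$ is finite.} Let $Y_0=\one,Y_1,\dots$ represent the orbits. Then $J$ is generated by the finitely many $a$ with $aY_j\subset\Gamma Y_k$ for some $j,k$. Since $J$ centralizes $\cD_\ad$, the twist is a homomorphism $J\to\{\pm1\}$. Choose a torsion-free subgroup of finite index in its kernel. The de-equivariantization of $\cD$ by this subgroup, with the universal grading of $\cD$, satisfies the hypotheses of Lemma~\ref{lem:invertible}. Hence there are $k\geq1$ and invertible objects $L_i\subset X_i^k$ in $\cD$. For $a\in J\subset\cD_\ad$ we get $m_{a,X_i}^k=m_{a,L_i}=1$. So $a^k$ is transparent of degree $0$, and $a^{2k}\cong\one$.
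\end{proof}

\begin{corollary}\label{cor:index}
$\delta_1^2$ is an integer, and so is $d_Y^2$ for every simple summand $Y$ of $X^n$ or of $\iota X^n$. The index $\delta^2=r^2\delta_1^2$ divides $d^2$.
\end{corollary}

\begin{proof}
The subcategory of $\cD$ generated by $X_1$ is $\Zl$-graded, and its neutral component lies in $\cD_\ad$. Let $L\subset X_1^k$ be invertible. Multiply the braiding between degrees $n$ and $l$ by $q^{nl}$, with $q\in\Tl$ chosen so that $L$ centralizes $X_1$. Then $L^2$ is transparent with twist $1$, and de-equivariantizing by its powers gives a fusion category containing $X_1$. Hence $\delta_1$ is a real cyclotomic integer.

By \eqref{eq:rank}, $d_Y/\delta^n$ is rational for simple $Y\subset X^n$, and therefore also for simple $Y\subset\iota X^n$. For $Y=L$ this shows that $\delta_1^k$ is rational. The Galois conjugates of $\delta_1$ are thus $\pm\delta_1$, and $\delta_1^2\in\Nl$. It follows that all these $d_Y^2$ are rational. They are algebraic integers because $\cD_\ad$ is a fusion category.

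Let $v$ be the denominator of $d^2/\delta^2$. By \eqref{eq:rank}, $v^n$ divides $d_Y^2$ for all simple $Y\subset X^n$. So
\[
 v^n\,[(X\bar X)^n:\one]=v^n\sum_Y[X^n:Y]^2\le\Big(\sum_Y[X^n:Y]\,d_Y\Big)^2=\delta^{2n},
\]
and amenability forces $v=1$.
\end{proof}

\section{Unitary R-matrices of prime dimension}\label{sec:prime}

Let $p$ be an odd prime. By Corollary~\ref{cor:index}, an irreducible non-scalar R-matrix of dimension $p$ has index $p$ or $p^2$. We first study irreducible R-matrices with $\delta^2\in\{p,p^2\}$ in any dimension, keeping the notation of Section~\ref{sec:cat}.

One case is immediate. If $r>1$, then $r=p$ and $\delta_1=1$, so $\iota X$ is a sum of $p$ invertible objects. For $b\in B_n$, the number $p^n\tau_R(b)$ is then a sum over the colourings of the components of the closure of $b$ by $1,\dots,p$. A component of colour $x$ contributes $\theta_{X_x}$ to the power of its writhe, and two components of colours $x,y$ contribute $m_{X_x,X_y}$ to the power of their linking number. This is the character of a diagonal R-matrix of dimension $p$ with $q_{xx}=\theta_{X_x}$ and $q_{xy}q_{yx}=m_{X_x,X_y}$.

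\emph{From now on we assume $r=1$}, and we write $X$ also for its images under de-equivariantization. Then $\Gamma=X\bar X$ and $\cD_\ad=\cD_0$.

\begin{lemma}\label{lem:twists}
The twist of every simple object of $\cD_0$, and hence of $\CC_0$, has order a power of $p$.
\end{lemma}

\begin{proof}
\emph{Step 1: passing to a modular category.} Rescale the braiding of $\cD$ as in the proof of Corollary~\ref{cor:index}, which does not affect $\cD_0$. The transparent simple objects are invertible by Proposition~\ref{prop:finite}. Those of twist $1$ form an infinite cyclic group, on which the degree is injective. De-equivariantizing by this group gives a braided fusion category $\CB\supset\cD_0$, generated by $X$, with at most one non-trivial transparent simple object, of twist $-1$. By \cite{JFR24}, such a category embeds into a non-degenerate braided fusion category $\CM$ in which the only objects centralizing $\CB$ are the transparent objects of $\CB$. The Frobenius--Perron dimension of $\CM$ is $\dim\CB$ or $2\dim\CB$, an integer by Corollary~\ref{cor:index}. So $\CM$ is modular with positive dimensions, and $d_Y^2\in\Nl$ for all simple $Y\in\CM$.

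For simple $Y\in\CM$, the map $\chi_Y(W)=d_W\tr(m_{Y,W})$ is a character of the fusion ring with values in the algebraic integers. For simple $Z$, the Verlinde formula gives
\begin{equation}\label{eq:verlinde}
 [\Gamma^n:Z]=\frac{d_Z}{\dim\CM}\sum_Yd_Y\,\chi_{\bar Z}(Y)\,\chi_Y(\Gamma)^n .
\end{equation}
Suppose that $Z\in\cD_0$ and that a prime $\ell\ne p$ divides the order of the root of unity $\theta_Z$.

\emph{Step 2: an $\ell$-adic limit.} The ribbon category $\CM$ is defined over a number field $\mathbb K$. The rotation $g=c_{\Gamma,\Gamma^{n-1}}(\theta_\Gamma\ot1)$ satisfies $g^n=\theta_{\Gamma^n}$. So it acts on $\Hom(Z,\Gamma^n)$ by a matrix over $\mathbb K$ whose $n$-th power is $\theta_Z$. If $\ell^j$ divides $n$, every eigenvalue of this matrix is a root of unity of order divisible by $\ell^j$. Hence $[\mathbb K(e^{2\pi i/\ell^j}):\mathbb K]$ divides the degree of every irreducible factor of the characteristic polynomial. It follows that $[\Gamma^{n!}:Z]\to0$ in the $\ell$-adic topology.

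Fix a place above $\ell$. At this place $\chi_Y(\Gamma)^{n!}$ tends to $1$ if $\chi_Y(\Gamma)$ is a unit, and to $0$ otherwise. Let $\Sigma$ be the set of those $Y$ for which it is a unit. Then \eqref{eq:verlinde} yields the exact identity
\begin{equation}\label{eq:vanishing}
 \sum_{Y\in\Sigma}d_Y\,\chi_{\bar Z}(Y)=0 .
\end{equation}

\emph{Step 3: reduction modulo $p$.} Put $\alpha_Y=\tr(m_{X,Y})$. Since $\chi_Y(\Gamma)=\delta^2|\alpha_Y|^2$ and $\ell\ne p$, we have $\alpha_Y\ne0$ on $\Sigma$, and $\Sigma$ contains $\Sigma_0=\{Y:|\alpha_Y|=1\}$.

The set $\Sigma_0$ consists of the simple objects of the centralizer of $\cD_0$ in $\CM$. It contains the group $I$ of invertible objects of $\CM$. For $Y\in\Sigma_0$, the object $Y\bar Y$ centralizes $X$, so $d_Y^2\le2$. The pointed part of the centralizer therefore has index at most two, and $\Sigma_0$ contributes $\sum_{Y\in\Sigma_0}d_Y^2\in\{|I|,2|I|\}$ to \eqref{eq:vanishing}.

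If $p\nmid d_Y^2$, then $\alpha_Y$ is an algebraic integer, because $\delta\alpha_Y$ and $d_Y\alpha_Y$ are. Its Galois conjugates have modulus at most $1$, because conjugation changes dimensions only by signs. So $\alpha_Y=0$ or $|\alpha_Y|=1$; this is the Burnside argument of \cite{ENO11}. Hence $p$ divides $d_Y^2$ for all $Y\in\Sigma\setminus\Sigma_0$.

The Sylow $p$-subgroup $I_p$ of $I$ centralizes $\Gamma$ and $Z$. So it acts on $\Sigma$ and preserves the terms of \eqref{eq:vanishing}. The action is free: if $aY\cong Y$ and $\alpha_Y\ne0$, then $a$ centralizes $X$ and has order at most two. Dividing \eqref{eq:vanishing} by $|I_p|$, we find that $2|I|/|I_p|$ is $\sqrt p$ times an algebraic integer. This is impossible.
\end{proof}

Let $\CE\subset\CC_0$ consist of the objects that centralize $\CC_0$. Their twists are $\pm1$, hence trivial by Lemma~\ref{lem:twists}. Write $\CE=\Rep K$ and $\CP=\CC_\CE$. The neutral component $\CP_0$ is a de-equivariantization of $\cD_0$ without non-trivial transparent simple objects. So it is a modular category, and it is generated by $\Gamma$.

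\begin{lemma}\label{lem:pointed}
In $\CP$, the object $X$ is simple and $X\bar X\cong\bar XX\cong\bigoplus_{a\in A}a$, where $A$ is an abelian group of invertible objects of order $\delta^2$.
\end{lemma}

\begin{proof}
Let $Z\in\CE$ be a simple summand of $X\bar X$, and let $a$ be a simple summand of its image in $\cD$. Then $a$ is invertible by Proposition~\ref{prop:finite}, $\theta_a=1$, and $aX\cong X$. So $m_{a,X}=1$, and $a\cong\one$ by \eqref{eq:notransparent}. As $X$ is simple in $\cD$, this forces $Z\cong\one$. Thus $X$ is simple in $\CP$.

The category $\CP_0$ has integer dimensions, because $d_\Gamma\in\Nl$. The primes dividing the dimension of an integral modular category are those dividing the orders of its twists \cite{BNRW16}, and each $d_Y^2$ divides this dimension. So all simple objects of $\CP_0$ have dimension a power of $p$.

The invertible summands of $\Gamma$ occur once each and form the group $A=\{a:aX\cong X\}$. Counting dimensions, either $|A|=\delta^2$, or $|A|=p$ and the rest of $\Gamma$ consists of $p-1$ simple objects $Y$ of dimension $p$. In the second case $A$ permutes these objects, so it fixes each of them. Then every $a\in A$ lies in $Y\bar Y$, and so centralizes $A$. This gives $\theta_a^2=1$, hence $\theta_a=1$, hence $m_{a,Y}=\theta_{aY}/\theta_a\theta_Y=1$. So $a$ centralizes $\Gamma$, contradicting the modularity of $\CP_0$.
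\end{proof}

We can now write down the character.

\begin{definition}\label{def:type}
Let $A$ be a finite abelian group of odd exponent $N$, let $\zeta=e^{2\pi i/N}$, and let $\beta:A\times A\to\Zl/N$ be a non-degenerate bilinear form, not necessarily symmetric. Consider unitaries $U_i(a)$, $i\geq1$, $a\in A$, in an algebra with a tracial state, such that
\begin{equation}\label{eq:relations}
\begin{aligned}
 U_i(a)U_i(b)&=\zeta^{(\beta(b,a)-\beta(a,b))/2}\,U_i(a+b),\\
 U_i(a)U_{i+1}(b)&=\zeta^{\beta(a,b)}\,U_{i+1}(b)U_i(a).
\end{aligned}
\end{equation}
Assume that $U_i$ and $U_j$ commute for $|i-j|>1$, and that $U_1(a_1)\cdots U_n(a_n)$ has trace zero unless all $a_i=0$. An R-matrix is \emph{of type $(A,\beta,q)$}, $q\in\Tl$, if its character is the trace of
\begin{equation}\label{eq:normalform}
 b_i\longmapsto\frac q{\sqrt{|A|}}\sum_{a\in A}\zeta^{\beta(a,a)/2}\,U_i(a).
\end{equation}
\end{definition}

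The relations determine the trace of every word. So by (i), R-matrices of equal dimension and isomorphic type are equivalent.

\begin{proposition}\label{prop:type}
Let $R$ be irreducible with $\delta^2\in\{p,p^2\}$ and $r=1$. Then $R$ is of some type $(A,\beta,q)$ with $|A|=\delta^2$.
\end{proposition}

\begin{proof}
We work in $\CP$. Choose unitaries $\lambda_a:aX\to X$ and $\mu_a:X\to Xa$, and put $U(a)=(1\ot\lambda_a)(\mu_a\ot1)$. By Lemma~\ref{lem:pointed}, these operators form a basis of $\End(X^2)$. The partial trace of $U(a)$ vanishes for $a\ne0$, which gives the trace condition. Since $\Hom(X,Xab)$, $\Hom(abX,X)$ and $\Hom(aX,Xb)$ are one-dimensional, $U$ is a projective representation of $A$, and $U_1(a)$ commutes with $U_2(b)$ up to a scalar $\zeta^{\beta(a,b)}$, with $\beta$ bilinear. As $|A|$ is odd, we can adjust phases so that $U(a)U(b)=\zeta^{\omega(a,b)}U(a+b)$ with $\omega$ bilinear and alternating.

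Write $R=\sum_bh(b)U(b)$. Naturality of $c_{X^2,X}=R_1R_2$ gives
\[
 R_2U_1(a)R_2^*=R_1^*U_2(a)R_1 .
\]
The left hand side is a combination of the $U_1(a)U_2(b)$, $b\in A$, and the right hand side is a combination of the $U_1(b)U_2(a)$. So both equal $\gamma(a)U_1(a)U_2(a)$ with $\gamma(a)\in\Tl$. In particular, $U_1(a)$ does not commute with $R_2$ for $a\ne0$, so $\beta$ is non-degenerate. Comparing coefficients in $R_2U_1(a)=\gamma(a)U_1(a)U_2(a)R_2$, we get
\[
 h(a+b)\,\zeta^{-\beta(a,a+b)}=\gamma(a)\,h(b)\,\zeta^{\omega(a,b)} .
\]
Hence $|h|$ is constant, equal to $|A|^{-1/2}$, and
\[
 \frac{h(a+b)h(0)}{h(a)h(b)}=\zeta^{\beta(a,b)+\omega(a,b)} .
\]
So $\beta+\omega$ is symmetric, that is, $\omega(a,b)=(\beta(b,a)-\beta(a,b))/2$. Moreover, $h(a)$ is $h(0)\zeta^{\beta(a,a)/2}$ times a character of $A$, and this character can be absorbed into $U$.
\end{proof}

The matrix $G_{p,a}$ is of type $(\Fp,\beta,1)$ with $\beta(j,k)=2ajk$, as one sees by taking $U(k)=(\sX\ot\sZ^{2a})^k$. These are all non-degenerate forms on $\Fp$. Since $\delta^2$ divides $d^2$, we obtain the following statement, valid in all dimensions. Here $\boxtimes$ is the tensor product of R-matrices, and $S\boxtimes1_k$ has the same character as $S$.

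\begin{corollary}\label{cor:indexp}
Let $R$ be an irreducible R-matrix of dimension $d$ whose index is an odd prime $p$. Then $p$ divides $d$, and $R\sim qG_{p,a}\boxtimes1_{d/p}$ for some $q\in\Tl$ and $a\in\Fp^\times$.
\end{corollary}

For index $p^2$, not every type occurs in dimension $p$.

\begin{proposition}\label{prop:obstruction}
In Proposition~\ref{prop:type}, suppose that $\delta=d=p$. Then $A\cong\Fp^2$, and one of the following holds:
\begin{enumerate}[a)]
 \item\label{it:iso} $\beta(a,a)=0$ for some $a\ne0$;
 \item\label{it:aniso} $p\equiv3\bmod4$, and $\beta$ is symmetric and anisotropic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma=\beta+\omega$ be the symmetric part of $\beta$. We may assume that $A=\Zl/p^2$, or that $A=\Fp^2$ and $\sigma$ is anisotropic. The orthogonal group of $\sigma$ then has order $2$ or $2(p+1)$.

\emph{Step 1: the order of $K$ is prime to $p$.} The group $K$ acts on $A$ and permutes the lines $\Cl U(a)$ accordingly, so it preserves $\beta$. Suppose that $k\in K$ acts trivially on $A$. As $k$ fixes $R$ and $h$ vanishes nowhere, $k$ fixes all $U(a)$. The products $U_1(a_1)\cdots U_{n-1}(a_{n-1})$ span $\End_\CP(X^n)\cong\Hom_\CP(\one,\Gamma^n)$, which has dimension $|A|^{n-1}$. Every irreducible representation of $K$ occurs in one of these spaces, so $k=1$. Thus $K$ embeds into the orthogonal group of $\sigma$. In particular $K$ is finite, and $\CC_0$ is a fusion category.

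\emph{Step 2: a module category.} Let $\CC_+\subset\CC$ consist of the direct sums of summands of the $X^n$, $n\ge0$. The inclusions $\End(X^n)\subset\End(V^{\ot n})$ define a tensor functor $F$ from $\CC_+$ to vector spaces, and $\dim F(Y)=d_Y$ by \eqref{eq:rank}.

This functor extends to $\CC$. Indeed, Lemma~\ref{lem:invertible} gives an invertible $L\subset X^k$ in $\CC$. Then $\bar XL\subset X^{k-1}$, so for every $Y\in\CC$ we have $YL^j\in\CC_+$ for large $j$. As $F(L)$ is one-dimensional, $F(Y):=F(YL^j)\ot F(L^j)^*$ is canonically independent of $j$. The tensor structure is given, for $l\gg j\gg0$, by the isomorphisms
\[
 F(YL^j)\ot F(L^j)^*\ot F(ZL^l)\cong F(YL^j)\ot F(L^{-j}ZL^l)\cong F(YZL^l).
\]

Let $O\in\Rep K\subset\CC$ be the algebra of functions on $K$, so that $\CP$ is the category of $O$-modules in $\CC$. Then $\CP$ acts on the modules over the semisimple algebra $F(O)$, compatibly with the actions of $K$, and $X\ot M$ has underlying space $V\ot M$. Since $F(O)^K=\Cl$, the group $K$ permutes the simple $F(O)$-modules transitively. So they all have the same dimension, and their number is prime to $p$. The orbits of the $p$-group $A$ on this set have equal size, because $K$ normalizes $A$. Hence $A$ fixes every simple module $M$, and we can choose isomorphisms $\nu_a^M:a\ot M\to M$.

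\emph{Step 3: two projective representations.} For simple $M,M'$, the space $E_{M'M}=\Hom(M',X\ot M)$ has dimension at most $p$. It carries the operators
\[
 \mathsf r(a)\eta=(1\ot\nu_a^M)(\mu_a\ot1)\,\eta,\qquad
 \mathsf l(a)\eta=(\lambda_a\ot1)(1_a\ot\eta)(\nu_a^{M'})^{-1}.
\]
Both $\mathsf r$ and $\mathsf l$ are projective representations of $A$. The commutator form of $\mathsf r$ depends only on $M$, and that of $\mathsf l$ only on $M'$. On
\[
 \Hom(M'',X^2\ot M)=\bigoplus_{M'}E_{M''M'}\ot E_{M'M},
\]
the morphism $U(a)$ acts as $\bigoplus\mathsf r(a)\ot\mathsf l(a)$. So \eqref{eq:relations} shows that the two commutator forms attached to a simple module add up to $2\omega$, and that $\mathsf l(a)\mathsf r(b)=\zeta^{\beta(a,b)}\mathsf r(b)\mathsf l(a)$.

Choose $M,M'$ with $E_{M'M}\ne0$. This space is a projective representation of $A\oplus A$ of dimension less than $|A|$, so its commutator form is degenerate. If $A$ were cyclic, the forms of $\mathsf l$ and $\mathsf r$ would vanish, and the form on $A\oplus A$ would be non-degenerate because $\beta$ is. So $A=\Fp^2$.

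Alternating forms on $\Fp^2$ are multiples of the determinant. Let $x_M$, $y_M$ and $w$ be the coefficients for $\mathsf r$, $\mathsf l$ and $\omega$, so that $x_M+y_M=2w$. The Pfaffian of the form on $A\oplus A$ is $x_My_{M'}-\det\beta$, and $\det\beta=\det\sigma+w^2$. Therefore
\begin{equation}\label{eq:pfaffian}
 x_M\,(2w-x_{M'})=\det\sigma+w^2 .
\end{equation}
Now $M'\cong kM$ for some $k\in K$, and then $x_{M'}=x_M\det k$ with $\det k=\pm1$. If $\det k=1$, then \eqref{eq:pfaffian} reads $-\det\sigma=(x_M-w)^2$, which is impossible for anisotropic $\sigma$. So $\det k=-1$. Since $k$ preserves $\omega$, we get $w=0$, and \eqref{eq:pfaffian} reads $\det\sigma=x_M^2$. As $-\det\sigma$ is not a square, neither is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
We prove the first statement for all irreducible $R$ of dimension $p$. If $R$ is a scalar, if $r>1$, or if the index is $p$, this has been done. It remains to identify the two cases of Proposition~\ref{prop:obstruction}.

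In case~\ref{it:iso}, there is a basis $a_1,a_2$ of $A$ with
\[
 \beta(a_1,a_1)=c,\qquad\beta(a_1,a_2)=-1,\qquad\beta(a_2,a_1)=t\ne0,\qquad\beta(a_2,a_2)=0 .
\]
If $t\ne1$, we arrange $c=0$ by adding a multiple of $a_2$ to $a_1$. Put
\[
 u=\sX^{-t}\ot\sZ^{-c}\sX,\qquad v=\sZ\ot\sZ^{-1},\qquad U(ka_1+ja_2)=\xi^{-(t+1)kj/2}\,u^kv^j .
\]
Then $u^p=v^p=1$ and $uv=\xi^{t+1}vu$. On neighbouring pairs of tensor factors,
\[
 u_1u_2=\xi^cu_2u_1,\qquad u_1v_2=\xi^{-1}v_2u_1,\qquad v_1u_2=\xi^tu_2v_1,\qquad v_1v_2=v_2v_1 .
\]
So the $U_i$ satisfy \eqref{eq:relations}. The trace condition holds because the first tensor factor of $U(a)$ is traceless for $a\ne0$. For $q=1$, the operator \eqref{eq:normalform} is
\[
 \sum_k\xi^{ck^2/2}\,u^k\cdot\frac1p\sum_j\xi^{-kj}v^j ,
\]
and the inner sum projects onto the span of the $e_x\ot e_y$ with $x-y=k$. For $t=1$ this is a diagonal R-matrix, and for $t\ne1$ it is $T_{p,t}$. Passing to the basis $-t^{-1}a_2,\,a_1$ shows that $T_{p,t}\sim T_{p,1/t}$.

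In case~\ref{it:aniso}, $\beta$ is unique up to isomorphism, namely $\beta((j,k),(j',k'))=2(jj'+kk')$. Put $u=\sX\ot\sZ^2$ and $v=\sZ^2\ot\sX$. Every $u_i$ commutes with every $v_j$, while $u_1u_2=\xi^2u_2u_1$ and $v_1v_2=\xi^{-2}v_2v_1$. Hence
\[
 U_i(j,k)=u_i^j\,v_i^{(-1)^ik}
\]
satisfies the conditions of Definition~\ref{def:type}. Here \eqref{eq:normalform} is the product of two commuting Gaussian representations. Its coefficients are even in $k$, so the signs $(-1)^i$ drop out, and it sends $b_i$ to $q(H_p)_i$. Thus $H_p$ is an R-matrix, and $R\sim qH_p$.

We turn to the last statement. The normalized traces of $1$, $G_{p,a}$, $T_{p,t}$ and $H_p$ are $1$, $p^{-1/2}$, $p^{-1}$ and $p^{-1}$. So $\tau(R)$ determines $q$, and it separates a) and b) from each other and from c) and d).

Let $g_a=p^{-1/2}\sum_k\xi^{ak^2}$. The eigenvalues of $G_{p,a}$ are $g_a\xi^{-l^2/4a}$, $l\in\Fp$, and $g_a$ is the only one of multiplicity $p$. Since $g_a=\big(\frac ap\big)g_1$, the two Gaussian classes differ. For $p\equiv3\bmod4$ we have $g_1^2=-1$, so the eigenvalues of $H_p$ are negatives of $p$-th roots of unity. But $T_{p,t}$ has the eigenvalue $1$.

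A decomposable R-matrix has a pair of opposite eigenvalues. So the matrices in a), b) and d) are not equivalent to decomposable ones, and in particular not to diagonal ones. For $T_{p,t}$, the first equation in \eqref{eq:split} forces $e$ to be diagonal in the basis $(e_x)$. The second forces $e$ to commute with the permutations $y\mapsto(1-t)x+ty$, which generate a transitive group. So $T_{p,t}$ is indecomposable.

Finally, let $b$ be a braid whose closure is a knot. The unnormalized trace of $b$ in the representation given by $T_{p,t}$ is the number of colourings of the knot by the affine quandle. This number exceeds $p$ exactly if $t$ is a root of the Alexander polynomial modulo $p$. For a diagonal R-matrix, the trace has modulus at most $p$. The twist knots have Alexander polynomials $n(t-1)^2+t$, $n\in\Zl$. So they distinguish $qT_{p,t}$ from all diagonal R-matrices, and they determine $t+t^{-1}$.
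\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The irreducible R-matrices were listed in the preceding proof. Otherwise $R$ is split by a projection of rank one, say onto $\Cl\varepsilon$. Let $W=\varepsilon^\perp$. Then $R$ restricts to an R-matrix $S$ on $W$ and to a scalar $s$ on $\varepsilon\ot\varepsilon$, and
\[
 R(w\ot\varepsilon)=\varepsilon\ot aw,\qquad R(\varepsilon\ot w)=bw\ot\varepsilon
\]
with unitaries $a,b$ on $W$. The remaining components of the Yang--Baxter equation are
\[
 ab=ba,\qquad[S,a\ot a]=[S,b\ot b]=0,\qquad(b\ot1)S(a\ot1)=(1\ot a)S(1\ot b).
\]
Consider the unitary on $V^{\ot n}$ that applies $a^{-j}$ to each factor $W$ with exactly $j$ factors $\varepsilon$ to its left. It intertwines $\rho_R^{(n)}$ with the representation in which $(a,b)$ is replaced by $(1,u)$, where $u=ab$. So we may assume $a=1$. Then $(u\ot1)S=S(1\ot u)$, and also $(1\ot u)S=S(u\ot1)$ because $S$ commutes with $u\ot u$.

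If $u$ is not a scalar, its spectral projections split $S$, and $R$ is diagonal. If $u$ is a scalar, $R=S\boxplus_us$. The trace of a braid is then a sum over the sets of components of its closure that carry $\varepsilon$. Each term is the trace of a sub-braid in $\rho_S$, multiplied by powers of $u$ and $s$. So the class of $R$ depends only on $u$, $s$ and the class of $S$. By \cite[Prop.~1.2]{Lec26} and its proof, $S$ is equivalent to $q1_2$, to $qG_2$, or to a diagonal R-matrix. This shows that the list is complete.

The unnormalized partial traces of $q1_2\boxplus_us$ and $qG_2\boxplus_us$ have eigenvalues $(2q,2q,s)$ and $(\sqrt2q,\sqrt2q,s)$. In all other families, the three eigenvalues have equal modulus. This separates these two families from each other and from the rest, and it determines $q$ and $s$. Then $u$ is found from $\Tr R^2=\Tr S^2+s^2+4u$. The other families are separated by Theorem~\ref{thm:prime}.

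For diagonal $R$, put $u_{xy}=q_{xy}q_{yx}$. As recalled at the beginning of this section, the character depends only on the $q_{xx}$ and $u_{xy}$. Conversely, consider links with $n\le3$ components and arbitrary writhes and linking numbers. By linear independence of characters of free abelian groups, their traces determine the multiset of the data $(q_{x_ix_i},u_{x_ix_j})_{i,j\le n}$, where $(x_1,\dots,x_n)$ runs over all $n$-tuples of indices. The contributions of triples with a repeated index are known from $n=1,2$. Removing them leaves the data of $R$ up to a permutation.
\end{proof}

We conclude with the limits of the method. Proposition~\ref{prop:type} describes the characters of index $p^2$ in every dimension, but Proposition~\ref{prop:obstruction} uses $d=p$. We have not determined in which larger dimensions the excluded forms occur. For an index with two different prime factors, the Burnside argument in Lemma~\ref{lem:twists} is no longer available. The classification in composite dimensions is therefore not settled here, and neither is the general conjecture of Rowell and Wang on the images of the representations $\rho_R^{(n)}$ \cite{RW12}.

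\end{document}
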